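\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{exam}{Example}

\newcommand{\Geq}{\mathcal{G}(n,\mathrm{diam}=d)}
\newcommand{\Gge}{\mathcal{G}(n,\mathrm{diam}\geq d)}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}

\title{\bf Counting graphs of given diameter along a geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
F\"uredi and Kim showed that the number of labeled $n$-vertex graphs of diameter $d$ is
$$(1+o(1))\frac{d-2}{2}\,n_{(d-1)}3^{n-d+1}2^{\binom{n-d+1}{2}}$$
for $3\leq d<n-c_1\log n$, and $(1+o(1))\frac12 n_{(d+1)}(3d)^{n-d-1}$ for
$n-c_2\log n<d<n$, where $n_{(k)}=n(n-1)\cdots(n-k+1)$.
They also described the typical graph in each range.
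We derive both theorems from one short lemma on the components left after deleting a shortest path.
With logarithms to base $2$, the proof works for all $c_1>2$ and $c_2<2$.
The same estimates cover the range in between and show that $2$ is best possible.
\end{abstract}

\section{Introduction and notation}

Write $\Geq$ and $\Gge$ for the classes of connected graphs on $[n]=\{1,\dots,n\}$
whose diameter is $d$ and at least $d$, respectively.
Almost every graph has diameter $2$, see~\cite{B79}.
For fixed $d\geq3$, Tomescu~\cite{T96} obtained
$|\Geq|=2^{\binom n2}(6\cdot2^{-d}+o(1))^n$.
F\"uredi and Kim~\cite{FK} found an asymptotic formula for all $d$ outside a range
$n-d=\Theta(\log n)$, and asked what happens in that range.
Fedoryaeva~\cite{F17} later improved their error estimate for fixed $d$.
This note gives a short, self-contained proof of the two theorems of~\cite{FK},
with $d$ allowed to depend on $n$.

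Throughout, $s:=n-d-1$, $n_{(k)}:=n(n-1)\cdots(n-k+1)$, and $\log$ is to base $2$.
A {\it geodesic} is a path $P=(v_0,\dots,v_d)$ with $\dist(v_0,v_d)=d$.
It always has length $d$, and its reverse is regarded as a different geodesic.
A connected graph has a geodesic if and only if its diameter is at least $d$.
The {\it trace} of a vertex outside $P$ is its set of neighbors on $P$.
A {\it window} is a set of four consecutive vertices of $P$.

\section{The two typical classes}\label{classes}

The classes $\cH_1$ and $\cH_2$ below are those of~\cite{FK}.
They supply the lower bounds. Put
$$h_1:=\frac{d-2}{2}\,n_{(d-1)}3^{s+2}2^{\binom{s+2}{2}},\qquad
  h_2:=\frac12\,n_{(d+1)}(3d)^s .$$

\begin{exam} {\bf A block on a path.}\quad
Let $3\leq d<n$. Choose $1\leq i\leq d-2$ and two disjoint paths
$(v_0,\dots,v_{i-1})$ and $(v_{i+2},\dots,v_d)$ in $[n]$.
Let $a:=v_{i-1}$, $b:=v_{i+2}$, and let $U$ be the set of the other $s+2$ vertices.
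Choose any graph on $U$, and join each vertex of $U$ to at most one of $a$ and $b$.
Let $\cH_1^*$ be the class of all resulting graphs.
The subclass $\cH_1=\cH_1(n,d)$ is obtained by requiring that, in the graph induced on
$U\cup\{a,b\}$, the distance of $a$ and $b$ is $3$ and all other distances are at most $2$.
Its members have diameter $d$.
\end{exam}

There are $2h_1$ choices in this construction.
Reversing the indices pairs them up without changing the graph, so $|\cH_1^*|\leq h_1$.
For the lower bound we use the usual common neighbor argument, as in~\cite{FK}.
Call a choice {\it good} if every pair in $U\cup\{a,b\}$ other than $\{a,b\}$
has a common neighbor in $U$.
For a uniformly random choice, a given pair fails with probability
$(3/4)^{s}$ or $(5/6)^{s+1}$.
A good choice yields a member of $\cH_1$.
It can be recovered from the graph up to reversal, because $U\cup\{a,b\}$ is the set of
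vertices lying in triangles and $\{a,b\}$ is its only pair at distance $3$. Hence
\begin{equation}\label{eq:H1}
 \bigl(1-O(s^2(5/6)^s)\bigr)h_1\leq|\cH_1|\leq|\cH_1^*|\leq h_1 \qquad (s\geq1).
\end{equation}

\begin{exam} {\bf Snakes.}\quad
Let $n$ be large and $0\leq s\leq3\log n$.
Partition $[n]$ into classes $V_0,\dots,V_d$ of size $1$ or $2$, so that the first three
and the last three classes are singletons and no two classes of size $2$ are consecutive.
For $j\geq1$ give every vertex of $V_j$ a non-empty set of neighbors in $V_{j-1}$,
and put any edges inside the classes.
These graphs form $\cH_2=\cH_2(n,d)$.
\end{exam}

Walking back from $V_d$ we find a geodesic $P$ with $v_j\in V_j$.
So $G\in\cH_2$ if and only if $G$ consists of a path $P=(v_0,\dots,v_d)$ and $s$ pairwise
non-adjacent vertices $u$, each joined to $v_{j(u)-1}$ and to a subset of
$\{v_{j(u)},v_{j(u)+1}\}$, where the numbers $j(u)\in[3,d-3]$ differ pairwise by at least $2$.
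Call such a pair $(G,P)$ a {\it snake}.
Choosing the values $j(u)$ one at a time, we see that the number $J$ of admissible functions $j$
satisfies $(d-3s-2)^s\leq J\leq d^s$. Thus each $P$ belongs to $4^sJ$ snakes, and
\begin{equation}\label{eq:J}
 J=\bigl(1-O(s^2/n)\bigr)d^s .
\end{equation}

For every $G\in\Gge$, divide a unit weight equally among the pairs $(G,P)$,
where $P$ is a geodesic of $G$.
In a snake all distances except $\dist(v_0,v_d)$ are less than $d$.
So $G$ has diameter $d$ and exactly $2\cdot2^q$ geodesics,
where $q$ is the number of vertices $u$ joined to $v_{j(u)+1}$:
these are the vertices that can replace $v_{j(u)}$ in $P$.
The total weight $\sigma$ of the snakes therefore satisfies
\begin{equation}\label{eq:H2}
 |\cH_2|\geq\sigma=\tfrac12\,n_{(d+1)}J\left(1+1+\tfrac12+\tfrac12\right)^s
 =\bigl(1-O(s^2/n)\bigr)h_2 .
\end{equation}

\section{Results}

\begin{thm}\label{thm1}
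Fix $c_1>2$. If $3\leq d<n-c_1\log n$ and $n\to\infty$, then almost all members of
$\Gge$ lie in $\cH_1(n,d)$, and
$$|\Geq|=(1+o(1))\frac{d-2}{2}\,n_{(d-1)}3^{n-d+1}2^{\binom{n-d+1}{2}}.$$
\end{thm}

\begin{thm}\label{thm2}
Fix $0<c_2<2$. If $n-c_2\log n<d<n$ and $n\to\infty$, then almost all members of
$\Gge$ lie in $\cH_2(n,d)$, and
$$|\Geq|=(1+o(1))\frac12\,n_{(d+1)}d^{n-d-1}3^{n-d-1}.$$
\end{thm}

\begin{cor}\label{cor1}
In both ranges, $|\mathcal G(n,\mathrm{diam}\geq d+1)|=o(|\Geq|)$.
\end{cor}

These statements are due to F\"uredi and Kim~\cite{FK}, for a sufficiently large $c_1$
and a sufficiently small $c_2$.
Earlier cases of the corollary are due to Tomescu~\cite{T96} and Grable~\cite{G95}.
Since $\cH_i\subseteq\Geq\subseteq\Gge$, by (\ref{eq:H1}) and (\ref{eq:H2}) it only remains
to prove that $|\Gge|\leq(1+o(1))h_i$ in the range of Theorem~$i$.

The proof in~\cite{FK} sums over the sizes of the distance layers around a vertex.
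It uses two inequalities for a quadratic form, and splits the sum into eight cases for
Theorem~\ref{thm1} and four for Theorem~\ref{thm2}.
Here we delete a geodesic and count the components one at a time.
The restrictions on traces that we start from are well known.
Qiao and Zhan~\cite{QZ} used them, and windows, in a short proof of Ore's bound on the number of
edges in a graph of given diameter.
Splitting a graph into the components outside a path (its bridges) is also a classical device.

\section{A lemma for the upper bounds}\label{lemma}

Fix a sequence $P=(v_0,\dots,v_d)$ of distinct vertices, $d\geq3$.
If $P$ is a geodesic of $G$, then it is an induced path, and for all $x,y$ outside $P$
\begin{equation}\label{eq:short}
 xv_i,\ yv_j\in E(G)\quad\Longrightarrow\quad|i-j|\leq\dist(x,y)+2 .
\end{equation}
Taking $x=y$, we see that a non-empty trace consists of a vertex of $P$ and a subset of the next two.
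So there are at most $4(d-1)+2+1<4d$ non-empty traces.
Including the empty one, there are at most $4L$ possible traces within $L$ consecutive vertices.
Within a window there are $12$, and $4$ of these contain a given end of the window.

Let $T$ be a set of $t\geq1$ vertices outside $P$.
A {\it piece} on $T$ is a connected graph on $V(P)\cup T$ in which $P$ is a geodesic
and $T$ induces a connected subgraph.
It is {\it wide} if no window contains all the traces.
Let $g_t$ be the number of pieces on $T$. We have just seen that $g_1\leq4d$.

\begin{lem}\label{lm1}
The number of wide pieces on $T$ is $O\bigl(d\,11^t2^{\binom t2}\bigr)$, with an absolute
implied constant. Consequently, for some absolute constant $K\geq1$,
\begin{equation}\label{eq:gt}
 g_t\leq Kd\,12^t2^{\binom t2}.
\end{equation}
\end{lem}

\begin{proof}
Take a wide piece and start with $R:=T$.
As long as the traces of the vertices of $R$ do not fit in one window, do the following.
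Let $v_\alpha$ and $v_\beta$ be the first and the last vertex of $P$ having a neighbor in $R$,
and remove from $R$ one neighbor $x$ of $v_\alpha$ and one neighbor $y$ of $v_\beta$.
Here $\beta-\alpha\geq4$, so $x\neq y$.
Let $(x_1,y_1),\dots,(x_\ell,y_\ell)$ be the removed pairs, $1\leq\ell\leq t/2$.
From now on $R$ is the final set, and $\alpha,\beta$ are the indices used in the last step.

Every $x_i$ has a neighbor on $P$ of index at most $\alpha$, and every $y_j$ has one of index
at least $\beta$. So (\ref{eq:short}) gives:
\begin{itemize}
\item[(i)] none of the $\ell^2$ pairs $x_iy_j$ is an edge.
\end{itemize}
Take a window $W\subseteq\{v_\alpha,\dots,v_\beta\}$ containing the traces of all vertices of $R$.
If $v_\alpha\notin W$, let $z:=x_\ell$ and let $w$ be the last vertex of $W$.
Otherwise $v_\beta\notin W$; then let $z:=y_\ell$ and let $w$ be the first vertex of $W$.
Either way $z$ has a neighbor on $P$ at least four steps from $w$, and (\ref{eq:short}) gives:
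\begin{itemize}
\item[(ii)] no vertex of $R$ is adjacent to both $z$ and $w$.
\end{itemize}

Now we count. Given $\ell$, there are at most $2d\,t^{2\ell}$ choices for $W$,
the removed pairs and $(z,w)$.
Since $T$ is connected, (\ref{eq:short}) shows that all traces lie within $t+1$ steps of
the first vertex of $W$.
As $t\geq2$, this leaves at most $4(2t+3)\leq16t$ traces for each removed vertex.
For each vertex of $R$, by (ii), there are at most $8\cdot2+4=20$ ways to choose its trace
together with its adjacency to $z$.
By (i), only $\binom t2-\ell^2-|R|$ pairs in $T$ are still undecided.
As $|R|=t-2\ell$, the number of wide pieces is at most
$$
 \sum_{1\leq\ell\leq t/2}2d\,t^{2\ell}(16t)^{2\ell}\,20^{t-2\ell}\,2^{\binom t2-\ell^2-(t-2\ell)}
 \leq2d\,10^t2^{\binom t2}\sum_{1\leq\ell\leq t/2}(4t)^{4\ell}2^{-\ell^2}.
$$
Each term of the last sum is at most $2^{4\log^2(4t)}$, so that sum is $O(1.1^t)$.
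This proves the first claim.
At most $d\,12^t2^{\binom t2}$ pieces are not wide, and (\ref{eq:gt}) follows.
\end{proof}

Let $S:=[n]\setminus V(P)$, so $|S|=s$.
Suppose that $G$ is a connected graph on $[n]$ with geodesic $P$.
The components of $G[S]$ form a partition $\pi$ of $S$ into $|\pi|$ parts.
Each part induces a piece together with $P$, and these pieces determine $G$.
Hence the number of such graphs with a given $\pi$ is at most
$$g(\pi):=\prod_{T\in\pi}g_{|T|}.$$

\section{Upper bound for Theorem \ref{thm1}}\label{upper1}

Put $B:=d\,12^s2^{\binom s2}$. The definition of $h_1$ gives
\begin{equation}\label{eq:B}
 n_{(d+1)}B=\frac{d(s+1)(s+2)}{9(d-2)}\,h_1=O(s^2h_1).
\end{equation}
Let $G$ be a connected graph with geodesic $P$.
If all traces lie in a window $\{v_{i-1},\dots,v_{i+2}\}$, then $G\in\cH_1^*$,
with $U=S\cup\{v_i,v_{i+1}\}$.
Otherwise either $G$ is one of the $O((11/12)^sB)$ wide pieces on $S$, or $|\pi|\geq2$.

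Let $F$ be the number of pairs of vertices separated by $\pi$. By (\ref{eq:gt}),
\begin{equation}\label{eq:F}
 g(\pi)\leq KB\,(Kd)^{|\pi|-1}2^{-F}.
\end{equation}
Let $s-r$ be the size of a largest part. Then $|\pi|-1\leq r$.
Every vertex is separated from at least $r$ others, so $F\geq rs/2$.
At most $\binom sr r^r\leq s^{2r}$ partitions have a given $r$. Therefore
$$
 \sum_{|\pi|\geq2}g(\pi)\leq KB\sum_{r\geq1}\bigl(Ks^2d\,2^{-s/2}\bigr)^r
 =O\bigl(s^2d\,2^{-s/2}B\bigr).
$$
Indeed, $d<n<2^{(s+1)/c_1}$ and $c_1>2$, so $s\to\infty$ and $d\,2^{-s/2}$ is exponentially
small in $s$.
Summing over the $n_{(d+1)}$ choices of $P$ and using (\ref{eq:B}), we obtain
\begin{equation}\label{eq:err1}
 |\Gge|\leq|\cH_1^*|+O\bigl(s^2(11/12)^s+s^4d\,2^{-s/2}\bigr)h_1\leq(1+o(1))h_1 .
\end{equation}
This proves Theorem~\ref{thm1}. \qed

\section{Upper bound for Theorem \ref{thm2}}\label{upper2}

Here we sort the partitions by $k:=s-|\pi|=\sum_{T\in\pi}(|T|-1)$.
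Until the last paragraph of this section we assume only that $s\leq2.1\log n$.

If $k=0$, then $g(\pi)\leq(4d)^s$.
By (\ref{eq:J}), all but $O((4d)^ss^2/n)$ of these graphs form a snake with $P$.

Let $k\geq1$. No part has more than $k+1$ vertices, so
\begin{equation}\label{eq:inside}
 \sum_{T\in\pi}\binom{|T|}2\leq\frac{k(k+1)}2 .
\end{equation}
From $g_1\leq4d$ and (\ref{eq:gt}) we have $g_t\leq4d\,(36K)^{t-1}2^{\binom t2}$ for all $t\geq1$.
Thus $g(\pi)\leq(4d)^{s-k}(36K)^k2^{k(k+1)/2}$.
The parts of $\pi$ are the components of some forest with $k$ edges,
so at most $s^{2k}$ partitions have a given $k$.
For every fixed $c<2$ it follows that
\begin{equation}\label{eq:smallk}
 \sum_{\pi:\ 1\leq k\leq c\log n}g(\pi)
 \leq(4d)^s\sum_{1\leq k\leq c\log n}\left(\frac{13Ks^22^{k/2}}{d}\right)^k
 =O\left((4d)^s\frac{s^2}{n}\right).
\end{equation}
To see the last step, put $\varepsilon:=(2-c)/3$.
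For large $n$ every base in the sum is at most $n^{-\varepsilon}$,
so the terms with $k\geq1/\varepsilon$ add up to $O(1/n)$.
Each of the boundedly many other terms is $O(s^2/n)$.
Moreover $(4/3)^s\leq n^{0.9}$, whence
\begin{equation}\label{eq:negl}
 n_{(d+1)}(4d)^s\frac{s^2}n=2h_2\,\frac{s^2(4/3)^s}{n}=o(h_2).
\end{equation}

In the range of Theorem~\ref{thm2} every partition has $k\leq s<c_2\log n$.
So the number of pairs $(G,P)$ that are not snakes is at most a constant times (\ref{eq:negl}).
Each pair has weight at most $1$, and the total weight of all pairs is $|\Gge|$. Hence
\begin{equation}\label{eq:err2}
 |\Gge|\leq\sigma+O\bigl(s^2(4/3)^s/n\bigr)h_2=(1+o(1))h_2 .
\end{equation}
This proves Theorem~\ref{thm2}. \qed

\section{Eccentricity and error terms}

A connected graph with a vertex of eccentricity $d$ has diameter at least $d$,
and every graph of diameter $d$ has such a vertex.
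So, as in~\cite{FK}, both formulas also count these graphs.
By (\ref{eq:H1}), (\ref{eq:H2}), (\ref{eq:err1}) and (\ref{eq:err2}),
the relative errors in Theorems~\ref{thm1} and~\ref{thm2} are
$$O\bigl(s^2(11/12)^s+s^4d\,2^{-s/2}\bigr)\qquad\text{and}\qquad O\bigl(s^2(4/3)^s/n\bigr).$$
These imply the bounds $O(d^2s^4(11/12)^s)$ and $O(s^2(64/3)^s/d)$ stated in~\cite{FK}.

\section{The phase transition}

One more estimate settles the range left open in~\cite{FK}.
It also extends Corollary~\ref{cor1} to all $3\leq d<n$.

\begin{thm}\label{thm3}
If $1.9\log n\leq n-d\leq2.1\log n$ and $n\to\infty$, then almost all members of $\Gge$
lie in $\cH_1\cup\cH_2$, and $|\Geq|=(1+o(1))(h_1+h_2)$.
\end{thm}

\begin{proof}
A member of $\cH_1$ has $s+2$ vertices that are pairwise within distance $2$,
while in a member of $\cH_2$ such a set has at most $6$ vertices.
So the two classes are disjoint for large $n$, and
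$|\cH_1\cup\cH_2|\geq(1-o(1))(h_1+h_2)$.

For the upper bound we add up the weights of the pairs $(G,P)$.
By Section~\ref{upper2}, with $c=1.5$ in (\ref{eq:smallk}), the pairs with $k\leq1.5\log n$
have total weight $(1+o(1))h_2$.
By Lemma~\ref{lm1} and (\ref{eq:B}), those with $|\pi|=1$ have total weight at most
$|\cH_1^*|+o(h_1)$.
For every other partition, (\ref{eq:inside}) gives
$$F\geq\binom s2-\binom{k+1}2\geq(s-k-1)k\geq1.5\,(|\pi|-1)\log d .$$
Thus $d^{|\pi|-1}\leq2^{2F/3}$, and (\ref{eq:F}) yields
$g(\pi)\leq KB\,K^r2^{-F/3}\leq KB\,(K2^{-s/6})^r$.
The sum over these partitions is at most
$KB\sum_{r\geq1}(Ks^22^{-s/6})^r=o(B/s^2)$.
By (\ref{eq:B}) they contribute $o(h_1)$.
\end{proof}

In the range of Theorem~\ref{thm3} we have
$$
 \log\frac{h_1}{h_2}=\log\frac{18(d-2)\,2^{s(s+3)/2}}{(s+1)(s+2)\,d^s}
 =\frac{s-1}2\,(n-d+3-2\log n)-2\log s+O(1).
$$
Hence the typical graph of diameter $d\geq3$ belongs to $\cH_2$ when $n-d\leq2\log n-3$,
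and to $\cH_1$ when $n-d\geq2\log n-3+\delta$, for any fixed $\delta>0$.
In particular, the constant $2$ in Theorems~\ref{thm1} and~\ref{thm2} is best possible.

\begin{thebibliography}{9}

\bibitem{B79} B. Bollob\'as, {\it Graph Theory}, Springer-Verlag, 1979.

\bibitem{F17} T. I. Fedoryaeva, Asymptotic approximation for the number of $n$-vertex graphs
of given diameter, \emph{J. Appl. Ind. Math.} {\bf 11} (2017), 204--214.

\bibitem{FK} Z. F\"uredi and Y. Kim, The number of graphs of given diameter,
arXiv:1204.4580 (2012).

\bibitem{G95} D. A. Grable, The diameter of a random graph with bounded diameter,
\emph{Random Structures and Algorithms} {\bf 6} (1995), 193--199.

\bibitem{QZ} P. Qiao and X. Zhan, The largest graphs with given order and diameter:
A simple proof, arXiv:1811.05314 (2018).

\bibitem{T96} I. Tomescu, An asymptotic formula for the number of graphs having small diameter,
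\emph{Discrete Mathematics} {\bf 156} (1996), 219--228.

\end{thebibliography}
\end{document}
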